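\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{dfn}{Definition}
\newtheorem{asu}{Assumption}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lo}[1]{\underline{#1}}
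\newcommand{\up}[1]{\overline{#1}}

\begin{document}

\title{The Critical Multi-type Bisexual Galton-Watson Branching Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-type bisexual Galton-Watson process with a superadditive mating function is critical when its concave reproduction operator has eigenvalue one. It then dies out, and we ask how fast. The offspring laws are aperiodic with a moment of order greater than two, and no regularity is required of the mating function. The answer is governed by a \emph{mating deficit}, the mean loss of couples in one generation compared with a tangent asexual process. If the deficit has a finite Ces\`aro limit $b$ and enough moments are finite, we find an equivalent of the survival probability, regularly varying with index $-(1+2b/\sigma^2)$, and we prove Yaglom's exponential limit law. When all moments are finite, this condition is also necessary. Kolmogorov's rate $1/n$ holds if and only if the mating function is exactly linear for large populations near the stable profile. For every other mating function the mean extinction time is finite. Finally, if the large-population limit of the mating function has a corner at the stable profile and the offspring laws have an exponential moment, the critical process dies out exponentially fast.
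\end{abstract}

\maketitle

\section{Introduction}

In the bisexual Galton-Watson process of Daley \cite{Dal68}, individuals reproduce only in couples. A generation with $f$ females and $m$ males forms $\xi(f,m)$ couples, and the couples have independent and identically distributed families. Following Hull \cite{Hul82}, the mating function $\xi$ is usually taken superadditive, so that merging two populations never lowers the total number of couples. The mean number of new couples per couple then has a limit in large populations. Degenerate cases aside, extinction is certain exactly when this limit is at most $1$ (\cite{Bru84}, \cite{DHT86}). This paper is about the critical case, where the limit equals $1$.

\begin{example}\label{ex:three}
Let each couple have independent Poisson numbers of daughters and sons, both with mean $1$. The following mating functions are superadditive and give critical processes. Our results show that their survival probabilities are very different.
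\begin{enumerate}
\item For promiscuous mating, $\xi(f,m)=f\min\{1,m\}$, we have $\PP(Z_n\neq0)\sim c/n$, where $Z_n$ is the number of couples in generation $n$.
\item For harmonic mean mating, $\xi(f,m)=\lfloor 2fm/(f+m)\rfloor$, we have $\PP(Z_n\ne0)\sim c\,n^{-\kappa}$, where $\kappa=2+2\,\EE\lceil\cN^2\rceil=5.32\ldots$ and $\cN$ is a standard normal variable.
\item For perfect fidelity, $\xi(f,m)=\min\{f,m\}$, the probability $\PP(Z_n\ne0)$ is exponentially small.
\end{enumerate}
\end{example}

The theory for finitely many types is due to Fritsch, Villemonais and Zalduendo \cite{FVZ22}. They replace the mean matrix by a concave operator $\MM$ and prove that its eigenvalue $\lambda^*$ decides extinction. They describe the growth of the process when $\lambda^*>1$, and in \cite{FVZ24} its quasi-stationary behaviour when $\lambda^*<1$. For $\lambda^*=1$, to our knowledge, almost sure extinction is all that is known about the general model.

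\medskip

For an asexual process the critical case is settled by the theorems of Kolmogorov and Yaglom, see \cite{KNS66} for one type and \cite{JS67} for several. The survival probability is equivalent to $c/n$, and $Z_n/n$, conditioned on survival, converges to an exponential multiple of the Perron eigenvector. The proofs rest on the branching property, which a bisexual process does not have.

Without this property, precise results are mostly one-dimensional. A bounded negative drift is known to change Kolmogorov's exponent. This was found by Vatutin \cite{Vat77} for processes with emigration and by H\"opfner \cite{Hop86} for size-dependent processes. Denisov, Korshunov and Wachtel \cite{DKW} develop a general theory for real Markov chains of Lamperti type. With a single type of couples and a drift that converges fast enough, statements such as our Theorem~\ref{thm:KY} belong to that theory. For near-critical processes with several types, the literature deals with criteria for unlimited growth and limit laws for growing populations (\cite{Kle91}, \cite{Ada16}, \cite{Ker16}, \cite{GMP24}). Scaling limits for some two-sex models are obtained in \cite{BCMS23} and \cite{BGMP23}. The second of these papers treats critical multi-type processes in which the mean number of parents is an affine function of the population up to $o(1)$. This excludes the last two mating functions of Example~\ref{ex:three}.

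\medskip

Our aim is a Kolmogorov-Yaglom theorem for the model of \cite{FVZ22} with an arbitrary superadditive mating function. Two difficulties arise. First, the drift of the population size is created by the fluctuations of the type profile, so it has to be averaged over a fast process. Second, $\xi$ may be irregular at the scale of one individual, and one couple lost per generation already changes the exponent. We use the fact that the gap between $\xi$ and its linear tangent is \emph{subadditive}. This turns bounds on average into pointwise bounds. It also allows us to compare any critical process with processes for which the gap is bounded.

\medskip

Section~\ref{sec:main} contains the model, the results and some examples. We give the equivalent of the survival probability and the conditional limit law (Theorem~\ref{thm:KY}), show that its hypothesis is necessary (Theorem~\ref{thm:converse}), characterize Kolmogorov's rate (Theorem~\ref{thm:rigid}) and treat mating functions with a corner (Theorem~\ref{thm:corner}). Section~\ref{sec:deficit} draws the consequences of subadditivity, and Section~\ref{sec:averaging} proves the averaging estimate. Theorem~\ref{thm:KY} is proved in Section~\ref{sec:harmonic}, Theorems~\ref{thm:converse} and~\ref{thm:rigid} in Section~\ref{sec:converse}, and Theorem~\ref{thm:corner} in Section~\ref{sec:corner}. Two auxiliary lemmas are proved in the appendices.

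\medskip

Notation: Populations are row vectors, $(e_i)$ is the canonical basis, $|\cdot|$ is the $\ell^1$ norm and $\NN=\{0,1,\dots\}$. Inequalities, integer parts and fractional parts of vectors are taken coordinate by coordinate. We write $\|\cdot\|_r$ for the $L^r$ norm and $\Rightarrow$ for convergence in law. The positive constants $c$ and $C$ may change from line to line and do not depend on the initial state or on time.

\section{Model description and main results}\label{sec:main}

\subsection{Model description}
There are $p$ types of couples and $q$ types of individuals. The mating function $\xi:\NN^q\to\NN^p$ satisfies $\xi(0)=0$ and
\[
\xi(w+w')\ge\xi(w)+\xi(w'),\qquad w,w'\in\NN^q .
\]
The offspring of a couple of type $i$ is an integrable random vector $V_i\in\NN^q$. With independent copies $V_i^{(k,n)}$ of these vectors, the individuals and the couples of generation $n\ge1$ are
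\[
W_n=\sum_{i=1}^p\sum_{k=1}^{Z_{n-1,i}}V_i^{(k,n)},\qquad Z_n=\xi(W_n).
\]
We write $\PP_z$ for the law of the process started from $Z_0=z$, and $\tau=\inf\{n:Z_n=0\}$. Let $\VV$ be the $p\times q$ matrix with rows $\EE V_i$, and set
\[
\psi(w)=\lim_{t\to\infty}\frac{\xi(\lfloor tw\rfloor)}t=\sup_{t>0}\frac{\xi(\lfloor tw\rfloor)}t\quad(w\in\RR_+^q),\qquad \MM(z)=\psi(z\VV)\quad(z\in\RR_+^p).
\]
Both maps are non-decreasing, concave and positively homogeneous, and $\xi\le\psi$ on $\NN^q$.

\begin{asu}\label{asu}
The following conditions hold throughout the paper.
\begin{enumerate}
\item The map $\MM$ is finite and the process is primitive: there are $k_0,n_0\ge1$ such that $\EE_{k_0e_i}(Z_n)>0$ for all $i$ and all $n\ge n_0$.
\item The process is critical: the eigenvalue $\lambda^*$ recalled below equals $1$.
\item There is $r>2$ such that $\EE|V_i|^r<\infty$ for all $i$.
\item The offspring laws are aperiodic: the differences $w-w'$, where $w$ and $w'$ lie in the support of the same $V_i$ and $i$ ranges over all types, generate the group $\ZZ^q$.
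\end{enumerate}
\end{asu}

We use the following consequences of the first condition. They are proved in \cite[Theorem~1, Sections~3.1 and~4.1]{FVZ22} with the help of Krause's theorem \cite{Kra94}. We have $\EE_z(Z_n)\le\MM^n(z)$. There is a unique pair $\lambda^*>0$, $z^*>0$ with $|z^*|=1$ and $\MM(z^*)=\lambda^*z^*$. For $z\in\RR_+^p\setminus\{0\}$ there is $\cP(z)>0$ such that
\begin{equation}\label{eq:LLN}
(\lambda^*)^{-n}\MM^n(z)\xrightarrow[n\to\infty]{}\cP(z)z^*,\qquad\text{and, under }\PP_{\lfloor Nz\rfloor},\qquad \frac{Z_n}N\xrightarrow[N\to\infty]{\text{probability}}\MM^n(z).
\end{equation}
We also use two couplings that follow directly from superadditivity. The process is non-decreasing in its initial state and in its mating function. The process started from $z+z'$ dominates the sum of two independent processes started from $z$ and $z'$.

The transitivity assumption of \cite{FVZ22} is automatic here: every non-zero state is transient and $\tau<\infty$ almost surely (Lemma~\ref{lem:transient}). Let $\cZ$ be the set of states from which arbitrarily large populations are accessible. Outside $\cZ$ the process lives in a finite set, so $\PP_z(Z_n\ne0)$ is exponentially small.

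\medskip

We now linearize the model at the stable profile $w^*=z^*\VV$, which is positive by aperiodicity. Fix a $q\times p$ matrix $A$ whose $i$-th column is a supergradient of $\psi_i$ at $w^*$. It is unique if and only if $\psi$ is differentiable at $w^*$. By homogeneity,
\[
\psi(w)\le wA\quad(w\in\RR^q_+),\qquad w^*A=z^* .
\]
In particular $A\ge0$, $z^*\VV A=z^*$ and $\EE_z(Z_n)\le z(\VV A)^n$. So $\VV A$ is a primitive matrix with Perron eigenvalue $1$. Let $u>0$ be the column vector with $\VV Au=u$ and $z^*u=1$, and let $v=Au$. Then $\VV v=u$ and $w^*v=1$.

\begin{dfn}
The \emph{deficit} of $w\in\NN^q$ is $\delta(w)=D(w)u$, where $D(w)=wA-\xi(w)\ge0$. We set $\delta(w)=\delta(\lfloor w\rfloor)$ for $w\in\RR_+^q$, and $\delta=0$ on the rest of $\RR^q$.
\end{dfn}

On $\NN^q$ the deficit is subadditive, and $c|D(w)|\le\delta(w)\le wv$. We measure the population by $X_n=Z_nu$. With $\zeta_n=W_n-Z_{n-1}\VV$,
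\begin{equation}\label{eq:X}
X_n=X_{n-1}+\zeta_nv-\delta(W_n),
\end{equation}
so $(X_n)$ is a non-negative supermartingale.

Let $\Sigma=\sum_iz_i^*\operatorname{Cov}(V_i)$, which is positive definite by aperiodicity. Let $H=A\VV$ and $K=H-vw^*$. We have $Hv=v$ and $w^*H=w^*$. For $k\ge1$ the matrix $K^k=A(\VV A)^{k-1}\VV-vw^*$ tends to $0$ geometrically fast. We define
\[
\sigma^2=v^{\mathsf T}\Sigma v>0,\qquad \Theta=\sum_{k\ge0}(K^k)^{\mathsf T}\,\Sigma\,K^k .
\]
The matrix $\Theta$ describes the equilibrium fluctuations of $W_n$ around the ray $\RR_+w^*$.

\begin{dfn}
Let $G$ be a centred Gaussian vector with covariance $\Theta$. The \emph{mean deficit} at size $x$ is
\[
d(x)=\EE\,\delta\bigl(xw^*+\sqrt x\,G\bigr)\quad\text{for }x\ge1,\qquad d(x)=0\quad\text{for }x<1 .
\]
The associated \emph{scale function} is
\begin{equation}\label{eq:scale}
s(x)=\int_0^x\exp\Bigl(\frac2{\sigma^2}\int_0^y\frac{d(t)}t\dd t\Bigr)\dd y,\qquad x\ge0 .
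\end{equation}
\end{dfn}

When $p=1$ we have $K=0$, and $d(x)$ is the Gaussian approximation of $x-\EE_x(Z_1)$.

\subsection{Main results}
Below, $\mathbf e$ is a standard exponential variable, and $\mathbf g_\kappa$ is a Gamma variable with shape $\kappa$ and scale $1$. Our first result is proved in Section~\ref{sec:proofKY}.

\begin{thm}[Kolmogorov estimate and Yaglom law]\label{thm:KY}
Assume that
\begin{equation}\label{eq:cesaro}
b=\lim_{x\to\infty}\frac1x\int_0^xd(y)\dd y\quad\text{exists and is finite}.
\end{equation}
Set $\kappa=1+2b/\sigma^2$ and assume that $r>\kappa$. Then $s$ is regularly varying with index $\kappa$. The limit $h(z)=\lim_n\EE_z\,s(X_n)$ exists and defines a finite harmonic function, which is positive exactly on $\cZ$, and $\NN^p\setminus\cZ$ is finite. For all $z\in\cZ$, as $n\to\infty$,
\begin{equation}\label{eq:kolmogorov}
\PP_z(Z_n\ne0)\sim\frac{(2/\sigma^2)^\kappa}{\Gamma(\kappa+1)}\,\frac{h(z)}{s(n)},
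\end{equation}
and
\begin{equation}\label{eq:yaglom}
\frac{Z_n}n\Rightarrow\frac{\sigma^2}2\,\mathbf e\,z^*\qquad\text{under }\PP_z(\,\cdot\mid Z_n\ne0).
\end{equation}
In addition, for all $z\in\RR_+^p\setminus\{0\}$, as $N\to\infty$,
\begin{equation}\label{eq:time}
\frac\tau N\Rightarrow\frac{2\,\cP(z)}{\sigma^2\,\mathbf g_\kappa}\qquad\text{under }\PP_{\lfloor Nz\rfloor}.
\end{equation}
\end{thm}

Thus the deficit changes the exponent of the survival probability but not the conditional limit law. If the integral $\int_1^\infty(d(x)-b)\,x^{-1}\dd x$ converges, then $s(n)\sim cn^\kappa$ and \eqref{eq:kolmogorov} is a pure power law.

The next result, proved in Section~\ref{sec:proofconverse}, shows that \eqref{eq:cesaro} cannot be weakened.

\begin{thm}[Necessary and sufficient condition]\label{thm:converse}
Assume that the $V_i$ have moments of all orders, and let $z\in\cZ$. The following statements are equivalent.
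\begin{enumerate}
\item The sequence $\PP_z(Z_n\ne0)$ is regularly varying, and there is $\mu>0$ such that $Z_n/n\Rightarrow\mu\,\mathbf e\,z^*$ under $\PP_z(\,\cdot\mid Z_n\ne0)$.
\item Condition \eqref{eq:cesaro} holds.
\end{enumerate}
\end{thm}

We say that $\xi$ is \emph{eventually linear} if it coincides with a linear map at all but finitely many points of $\NN^q$ in some open cone containing $w^*$. This map is then $w\mapsto wA$. The following dichotomy needs nothing beyond Assumption~\ref{asu}. It is proved in Section~\ref{sec:proofrigid}.

\begin{thm}[Rigidity of Kolmogorov's rate]\label{thm:rigid}
If $\xi$ is eventually linear, then for all $z\in\cZ$ the sequence $n\,\PP_z(Z_n\ne0)$ has a finite positive limit, \eqref{eq:yaglom} holds, and $\EE_z\tau=\infty$. Otherwise there is $\alpha>1$ such that
\begin{equation}\label{eq:poly}
\PP_z(Z_n\ne0)\le C\,(|z|/n)^\alpha,\qquad z\in\NN^p,\ n\ge1,
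\end{equation}
and in particular $\EE_z\tau\le C|z|$.
\end{thm}

We now turn to the case where $\psi$ is not differentiable at $w^*$. Its directional derivative
\[
\Psi(y)=\lim_{\varepsilon\downarrow0}\frac{\psi(w^*+\varepsilon y)-z^*}\varepsilon,\qquad y\in\RR^q,
\]
is then not linear. Let $G_1,G_2,\dots$ be independent centred Gaussian vectors with covariance $\Sigma$. The \emph{tangent process} is defined by
\begin{equation}\label{eq:tangent}
U_0=0,\qquad U_{k+1}=\Psi(U_k\VV+G_{k+1}).
\end{equation}
The following theorem is proved in Section~\ref{sec:corner}.

\begin{thm}[Mating functions with a corner]\label{thm:corner}
Assume that $\psi$ is not differentiable at $w^*$. Then $\gamma=-\lim_k\EE(U_ku)/k$ exists in $(0,\infty)$, and the following statements hold.
\begin{enumerate}
\item The bound \eqref{eq:poly} holds with $\alpha=r$. If the $|V_i|$ have an exponential moment, then
\[
\PP_z(Z_n\ne0)\le C\exp\bigl(C\sqrt{|z|}-cn\bigr).
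\]
\item If $\psi(w)-\xi(w)=o(\sqrt{|w|})$ as $|w|\to\infty$ in an open cone containing $w^*$, then for all $z\in\RR_+^p\setminus\{0\}$,
\[
\frac\tau{\sqrt N}\xrightarrow[N\to\infty]{\text{probability}}\frac{2\sqrt{\cP(z)}}\gamma\qquad\text{under }\PP_{\lfloor Nz\rfloor}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
When $d$ is unbounded we obtain upper bounds on the survival probability, but not an equivalent. Extinction times of single-type processes started from many couples are the subject of \cite{Shk} and, in the subcritical case, of \cite{Abd24}. We claim no priority for the case $p=1$ of Theorem~\ref{thm:corner}(2).
\end{rem}

Condition \eqref{eq:cesaro} holds for the integer part of a smooth mating function, and $b$ is then explicit. The proof is in Section~\ref{sec:proofsmooth}.

\begin{prop}\label{prop:smooth}
Assume that $\xi=\lfloor\psi\rfloor$ on the lattice points of an open cone containing $w^*$ and that $\psi$ is $C^2$ near $w^*$. Assume also that each $\psi_i$ is either linear near $w^*$ or has a non-zero Hessian at $w^*$. Let $Q(y)=-\frac12\psi''(w^*)(y,y)\in\RR_+^p$. Let $\Upsilon$ be independent of $G$ and uniform on the closed subgroup of $\RR^p/\ZZ^p$ generated by the rows of $A$. Then, with $\{\cdot\}$ the fractional part,
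\[
\lim_{x\to\infty}d(x)=b=\EE\bigl(Q(G)+\{\Upsilon-Q(G)\}\bigr)u .
\]
\end{prop}

\subsection{Examples}

\begin{example}[Promiscuous mating]
In the model of Karlin and Kaplan \cite{KK73}, every female forms a couple as soon as each type of male is present. This mating function is eventually linear, so the critical process obeys the classical laws of Kolmogorov and Yaglom.
\end{example}

\begin{example}[Perfect fidelity]
Let $q=2p$ and $\xi(f,m)=(\min\{f_i,m_i\})_{i\le p}$, and write $w^*=(f^*,m^*)$. If $f_i^*\ne m_i^*$ for all $i$, then $\xi$ is eventually linear and the survival probability is of order $1/n$ on $\cZ$. If the sexes are balanced in at least one type, Theorem~\ref{thm:corner} applies. In the balanced case with $p=1$,
\[
\gamma=-\EE\min\{G_{1,1},G_{1,2}\}=\sqrt{\operatorname{Var}(V_{1,1}-V_{1,2})/(2\pi)} .
\]
In Example~\ref{ex:three}(3), a population of $N$ couples therefore lasts about $2\sqrt{\pi N}$ generations.
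\end{example}

\begin{example}[Harmonic mean]
In Example~\ref{ex:three}(2),
\[
\psi(f,m)=\frac{f+m}2-\frac{(f-m)^2}{2(f+m)} .
\]
Here $\Theta$ is the identity, $\sigma^2=1/2$, $Q(G)=\cN^2/2$, and $\Upsilon$ is uniform on $\{0,1/2\}$. Since $\lceil y\rceil+\lceil y-\frac12\rceil=\lceil2y\rceil$, Proposition~\ref{prop:smooth} gives $b=\frac14+\frac12\EE\lceil\cN^2\rceil$, that is, $\kappa=2+2\,\EE\lceil\cN^2\rceil$.

To see that the power law is pure, let $(f,m)=\lfloor xw^*+\sqrt xG\rfloor$. The deficit is a function of $\lceil(f-m)^2/(f+m)\rceil$ and of the parity of $f+m$. On $\{|G|\le\log x\}$ we have $(f-m)^2/(f+m)=\cN^2+O(x^{-1/2}\log^3x)$, so the first quantity equals $\lceil\cN^2\rceil$ with probability $1-O(x^{-1/5})$. Shifting $G$ by $x^{-1/2}e_1$ switches the parity. It changes the law of $G$ by $O(x^{-1/2})$ in total variation, and it changes $\lceil\cN^2\rceil$ with probability $O(x^{-1/5})$. Hence $d(x)=b+O(x^{-1/6})$ and $s(n)\sim cn^\kappa$.
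\end{example}

\section{Properties of the deficit and proof of Proposition~\ref{prop:smooth}}\label{sec:deficit}

\subsection{Consequences of subadditivity}
Fix $x_0\ge8q^2$ so large that, for $x\ge x_0$ and $y\ge x/8$, every point within distance $2\sqrt x$ of $yw^*$ is positive. For $x\ge x_0$ let
\[
\Delta(x)=\max\bigl\{\delta(w):w\in\NN^q,\ |w-xw^*|\le\sqrt x\bigr\}.
\]

\begin{lem}\label{lem:sub}
\begin{enumerate}
\item There is a constant $C$, depending only on $w^*$ and $\Theta$, such that for $x\ge x_0$,
\[
\Delta(2x)\le Cd(x),\qquad\Delta(8x)\le\frac Cx\int_x^{7x}d(y)\dd y .
\]
\item If $\Delta$ is bounded, then $d$ is bounded and
\begin{equation}\label{eq:quad}
\delta(w)\le C\Bigl(1+\min\Bigl\{|w-xw^*|,\frac{|w-xw^*|^2}x\Bigr\}\Bigr)
\end{equation}
for all $w\in\NN^q$ and $x>0$, and also for all $w\in\RR^q$ and $x\ge1$.
\item If $\liminf_{x\to\infty}\Delta(x)=0$, then $\xi$ is eventually linear.
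\end{enumerate}
\end{lem}

In particular, $d$ is bounded if and only if $\Delta$ is, and both are bounded under \eqref{eq:cesaro}.

\begin{proof}
(1) Let $x/8\le y\le7x/8$, and let $w\in\NN^q$ satisfy $|w-xw^*|\le\sqrt x$. We average the inequality $\delta(w)\le\delta(w')+\delta(w-w')$ over the lattice points $w'$ with $|w'-yw^*|\le\sqrt x$. There are at least $cx^{q/2}$ of them, and each has probability at least $cx^{-q/2}$ under the law of $\lfloor yw^*+\sqrt yG\rfloor$. The points $w-w'$ lie within $2\sqrt x$ of $(x-y)w^*$, so the same bound holds for them with $x-y$ in place of $y$. Hence $\Delta(x)\le C(d(y)+d(x-y))$. Taking $y=x/2$ gives the first inequality, and averaging over $y$ gives the second.

(2) For $j\ge1$, any $w\in\NN^q$ is a sum of $j$ points of $\NN^q$, each within distance $q$ of $w/j$. As $q\le\sqrt{x_0}/2$, we obtain
\begin{equation}\label{eq:split}
\delta(w)\le j\Delta(y)\qquad\text{whenever }y\ge x_0\text{ and }|w/j-yw^*|\le\sqrt y/2 .
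\end{equation}
Let $t=|w-xw^*|$ and $j=1+\lfloor4t^2/x\rfloor$. If $x/j\ge x_0$, then \eqref{eq:split} with $y=x/j$ gives $\delta(w)\le C(1+t^2/x)$. Otherwise $x\le2x_0$ or $t\ge cx$, and the same bound follows from $\delta(w)\le wv\le x+Ct$. The bound $\delta(w)\le C(1+t)$ follows from the quadratic bound if $t\le x$, and from $\delta(w)\le x+Ct$ if $t>x$. The extension to $w\in\RR^q$ is immediate, and gives $d(x)\le C(1+\EE|G|^2)$.

(3) The set defining $\Delta(x)$ contains $w=\lfloor xw^*\rfloor$ and every $w+e_j$. Since $D_i(w+e_j)-D_i(w)\in A_{j,i}+\ZZ$, we have $\Delta(x)\ge u_i\operatorname{dist}(A_{j,i},\ZZ)$. So $A$ has integer entries. Then $D$ is integer valued, and $\Delta(y)$ is either $0$ or at least $\min_iu_i$. Hence $\Delta(y)=0$ for some $y\ge x_0$. Suppose that $|w-xw^*|\le\eta x$, and take $j=\lfloor x/y\rfloor$. Then
\[
|w/j-yw^*|\le(\eta x+y|w^*|)/j\le\sqrt y/2
\]
when $\eta$ is small and $x$ is large. By \eqref{eq:split}, $\delta(w)=0$, that is, $\xi(w)=wA$.
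\end{proof}

The next lemma reduces upper bounds to the case of a bounded deficit.

\begin{lem}\label{lem:trunc}
For an integer $L\ge1$, let
\[
\xi_i^L(w)=\max\bigl\{\xi_i(w),\ \lfloor(wA)_i\rfloor-L\bigr\},\qquad 1\le i\le p .
\]
Then $\xi^L\ge\xi$ is a superadditive mating function. It satisfies Assumption~\ref{asu} with the same $z^*,A,u,\sigma^2$ and $\Theta$. Its mean deficit $d^L$ is bounded, and $\Delta^L\ge\min\{\Delta,L\min_iu_i\}$.
\end{lem}

\begin{proof}
If $\xi^L_i=\xi_i$ at both $w$ and $w'$, then $\xi_i^L(w)+\xi_i^L(w')\le\xi_i(w+w')$. Otherwise, since $\xi_i^L(w)\le\lfloor(wA)_i\rfloor$ for every $w$,
\[
\xi_i^L(w)+\xi_i^L(w')\le\lfloor(wA)_i\rfloor+\lfloor(w'A)_i\rfloor-L\le\lfloor((w+w')A)_i\rfloor-L .
\]
This proves superadditivity. The map $\psi$ associated with $\xi^L$ is $w\mapsto wA$, so the new process is critical with eigenvector $z^*$. It is primitive because it dominates the original process. Finally $\min\{D_i,L\}\le D_i^L\le L+1$, which gives the last two claims.
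\end{proof}

\subsection{Proof of Proposition~\ref{prop:smooth}}\label{sec:proofsmooth}
Let $w_x=\lfloor xw^*+\sqrt xG\rfloor$ and $Q_x=w_xA-\psi(w_x)$. Almost surely, $Q_x$ is defined for large $x$, we have $D(w_x)=Q_x+\{w_xA-Q_x\}$, and $Q_x\to Q(G)$ by homogeneity and Taylor's formula. The same expansion shows that $\Delta$ is bounded, so $\delta(w_x)\le C(1+|G|^2)$ by \eqref{eq:quad}.

The laws of $w_x$ and $w_x+e_j$ differ by $O(x^{-1/2})$ in total variation. So every limit law of the pair $((w_x-xw^*)/\sqrt x,\ w_xA\bmod\ZZ^p)$ is invariant when its second coordinate is translated by a row of $A$. The pair therefore converges in law to $(G,\Upsilon)$.

If $Q_i\neq0$, or if $\Upsilon_i$ is uniform on the circle, then $\Upsilon_i-Q_i(G)$ almost surely avoids the discontinuity of the fractional part. In the remaining case $Q_{x,i}=0$ for large $x$, and $(w_xA)_i\bmod1$ stays in a fixed finite set. In all cases $D_i(w_x)\Rightarrow Q_i(G)+\{\Upsilon_i-Q_i(G)\}$. The result follows by uniform integrability.\qed

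\section{Averaging of the deficit}\label{sec:averaging}

From now on, $x$ stands for $zu$ whenever $z$ denotes a state of the process. Let $M_k=\sum_{j\le k}\zeta_jv$. We first record a bound that does not require any assumption on $d$: under $\PP_z$, for $z\ne0$ and $1\le k\le x+n_0$,
\begin{equation}\label{eq:moments}
\|M_k\|_r\le C\sqrt{kx},\qquad\|X_k\|_r\le Cx,\qquad\|\zeta_k\|_r\le C\sqrt x .
\end{equation}
Indeed, the Marcinkiewicz-Zygmund inequality gives $\|\zeta_j\|_r^2\le C\|X_{j-1}\|_{r/2}$, and $0\le X_j\le x+M_j$. So $m_k=\max_{j\le k}\|M_j\|_r$ is finite, and Burkholder's inequality gives $m_k^2\le Ck(x+m_k)$. Thus $m_k\le C(\sqrt{kx}+k)$, and \eqref{eq:moments} follows.

In the rest of this section we assume that $d$ is bounded, so that \eqref{eq:quad} holds.

\subsection{Attraction to the stable profile}
For $z\in\RR^p$, let
\[
\lo z=\min_i\frac{z_i}{z_i^*},\qquad\up z=\max_i\frac{z_i}{z_i^*},\qquad g(z)=zu-\lo z .
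\]
Since $z-\lo z\,z^*\ge0$ and $g(z)=(z-\lo z\,z^*)u$, the quantities $g(z)$, $\up z-\lo z$ and $|z-(zu)z^*|$ are within constant factors of each other. For $z\in\NN^p$ we have $0\le g(z)\le x$.

\begin{lem}\label{lem:profile}
There are $c_0,\rho\in(0,1)$ such that, under $\PP_z$, for $z\ne0$ and $0\le k\le x$,
\begin{align}
\|g(Z_k)\|_r&\le C\bigl(\rho^kg(z)+\sqrt x\bigr),\label{eq:g}\\
\PP_z(X_k<c_0x)&\le C(k+1)^rx^{-r/2},\label{eq:low}\\
\|X_k-x\|_r&\le C\bigl(g(z)+k\sqrt x\bigr).\label{eq:incr}
\end{align}
\end{lem}

\begin{proof}
We have $W_{j+1}\ge(\lo{Z_j}-C|\zeta_{j+1}|)w^*$. By \eqref{eq:quad}, $\xi(\lfloor tw^*\rfloor)\ge(t-C)z^*$ for $t\ge0$. Together with \eqref{eq:X}, this gives
\begin{equation}\label{eq:path}
\lo{Z_{j+1}}\ge\lo{Z_j}-C(1+|\zeta_{j+1}|),\qquad X_{j+1}\le X_j+C|\zeta_{j+1}| .
\end{equation}

We now use an argument of Doeblin type. Let $z'=\lfloor\lo z\,z^*\rfloor$. Since $(z-z')u\ge g(z)$, there is a type $i$ such that $z\ge z'+jk_0e_i$, where $j=\lfloor g(z)/(k_0|u|)\rfloor$. So $Z_{n_0}$ dominates the sum of a process started from $z'$ and of $j$ independent processes started from $k_0e_i$, all taken at time $n_0$. We apply \eqref{eq:path} and \eqref{eq:moments} to the first process. The sum of the others has mean at least $cjz^*$ and deviates from its mean by $O(\sqrt j)$ in $L^r$. We obtain $c_1\in(0,1)$ and a variable $R\ge0$ such that
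\begin{equation}\label{eq:doeblin}
\lo{Z_{n_0}}\ge\lo z+c_1g(z)-R,\qquad X_{n_0}\le x+R,\qquad\|R\|_r\le C\sqrt x .
\end{equation}
In particular $g(Z_{n_0})\le(1-c_1)g(z)+2R$. By the Markov property and \eqref{eq:moments}, this gives \eqref{eq:g} when $n_0$ divides $k$. The other values of $k$ follow from \eqref{eq:path}.

By \eqref{eq:doeblin}, $X_{n_0}\ge\lo{Z_{n_0}}\ge c_1x-R$. Use the first part of \eqref{eq:path} if $k\ge n_0$, and the second part if $k<n_0$. In both cases
\[
X_k\ge c_1x-R-C\sum_{j\le k\vee n_0}(1+|\zeta_j|).
\]
Markov's inequality gives \eqref{eq:low} with $c_0=c_1/2$.

Finally,
\begin{equation}\label{eq:dist}
|W_{j+1}-X_jw^*|\le Cg(Z_j)+|\zeta_{j+1}| .
\end{equation}
The linear bound in \eqref{eq:quad} thus gives $\|\delta(W_{j+1})\|_r\le C(\rho^jg(z)+\sqrt x)$. Summing \eqref{eq:X} yields \eqref{eq:incr}.
\end{proof}

Increasing $\rho$ if necessary, we also assume that $K^k=O(\rho^k)$.

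\subsection{Gaussian approximation over a block}
We follow the process over a block of
\[
\ell=\ell(x)=\lceil x^a\rceil
\]
generations. In this section we meet finitely many expressions $\ell^{c'}x^{-c''}$, where $c',c''>0$ depend only on $r$. We fix $a\in(0,1/8)$ so small that all of them tend to $0$.

On $\{X_j\ge c_0x\}$ we bound $\delta(W_{j+1})$ by \eqref{eq:dist} and the quadratic bound in \eqref{eq:quad}. On the complement, its conditional mean is at most $X_j\le x$. By Lemma~\ref{lem:profile}, for large $x$ and $k\le\ell$,
\begin{equation}\label{eq:crude}
|\EE_zX_k-x|=\sum_{j<k}\EE_z\delta(W_{j+1})\le C\sum_{j<k}\Bigl(1+\rho^j\frac{g(z)^2}x+\ell^rx^{1-r/2}\Bigr)\le C\Bigl(\ell+\frac{g(z)^2}x\Bigr).
\end{equation}
The next proposition identifies the term of order $\ell$. The function $d$ may oscillate on the scale $\sqrt x$ of a single step, so we cannot replace it by its value at $x$. We use instead
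\[
J_d(y)=\int_0^y(y-t)\,d(x+t)\dd t,\qquad y\in\RR .
\]

\begin{prop}\label{prop:average}
For large $x$, uniformly over $z$ with $g(z)\le\ell\sqrt x$ and over $1\le k\le\ell$,
\begin{align}
\EE_z(X_k-x)^2&=k\sigma^2x+O(x),\label{eq:var}\\
\EE_z\Bigl(X_k-x+\frac2{\sigma^2x}J_d(X_k-x)\Bigr)&=O\Bigl(\ell^{3/4}+\frac{g(z)^2}x\Bigr).\label{eq:drift}
\end{align}
\end{prop}

\begin{proof}
We couple the process with a linear Gaussian one in Step~1, and compute the mean deficit of the latter in Step~2.

\medskip\noindent\textit{Step 1. Coupling.}
With $G_1,G_2,\dots$ as in \eqref{eq:tangent}, let
\[
\widehat W_1=z\VV+\sqrt x\,G_1,\qquad\widehat W_{j+1}=\widehat W_jH+\sqrt x\,G_{j+1}.
\]
The powers of $H$ are bounded. So for $j\le\ell$, the Gaussian vector $\widehat W_j-xw^*$ has mean $O(\ell\sqrt x)$ and covariance $O(\ell x)$. With probability $1-O(1/x)$, all these vectors have norm at most $x^{5/8}$.

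Suppose that $W_j=\lfloor\widehat W_j\rfloor$ and $|\widehat W_j-xw^*|\le x^{5/8}$. Then $\delta(W_j)\le Cx^{1/4}$ by \eqref{eq:quad}, so $Z_j=\widehat W_jA+O(x^{1/4})$. Hence
\[
Z_j=xz^*+O(x^{5/8}),\qquad Z_j\VV=\widehat W_jH+O(x^{1/4}),\qquad X_j=\widehat W_jv+O(x^{1/4}).
\]
By Lemma~\ref{lem:LLT}, the conditional laws of $W_{j+1}$ and $\lfloor\widehat W_{j+1}\rfloor$ then differ by $O(x^{-\varepsilon_0})$ in total variation. The same is true of $W_1$ and $\lfloor\widehat W_1\rfloor$. We use a maximal coupling at each step. Outside an event of probability $O(\ell x^{-\varepsilon_0})$, we get $W_j=\lfloor\widehat W_j\rfloor$ and $X_j=\widehat W_jv+O(x^{1/4})$ for all $j\le\ell$.

By \eqref{eq:moments}, Lemma~\ref{lem:profile} and \eqref{eq:dist}, the variables $X_j-x$ and $W_j-xw^*$ are $O(\ell\sqrt x)$ in $L^r$, and so is $\widehat W_j-xw^*$. By \eqref{eq:quad}, $\delta(W_j)$ and $\delta(\widehat W_j)$ are $O(\ell^2)$ in $L^{r/2}$. The variable $\widehat M_k=\widehat W_kv-x$ is centred Gaussian with variance $k\sigma^2x$. H\"older's inequality and the choice of $a$ give
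\begin{align}
\|X_k-x-\widehat M_k\|_2&\le Cx^{1/4}+C\ell\sqrt x\,(\ell x^{-\varepsilon_0})^{1/2-1/r}\le C\sqrt x/\ell,\label{eq:couple1}\\
|\EE_z\delta(W_j)-\EE\delta(\widehat W_j)|&\le C\ell^2(\ell x^{-\varepsilon_0})^{1-2/r}\le C/\ell .\label{eq:couple2}
\end{align}
If $|\varphi'(y)|\le C|y|$, then \eqref{eq:couple1} and the Cauchy-Schwarz inequality give $\EE_z\varphi(X_k-x)=\EE\varphi(\widehat M_k)+O(x)$. The choice $\varphi(y)=y^2$ proves \eqref{eq:var}. For $\varphi=J_d$ we use It\^o's formula. With $x_t=x+\sigma\sqrt{tx}\,\cN$ and $\cN$ standard normal, we obtain
\begin{equation}\label{eq:ito}
\frac2{\sigma^2x}\,\EE_zJ_d(X_k-x)=\int_0^k\EE\,d(x_t)\dd t+O(1).
\end{equation}

\medskip\noindent\textit{Step 2. The Gaussian deficit.}
Fix $1\le j\le\ell$ and $t\in[j-1,j]$, and take $G$ independent of $\cN$. Let
\[
W'=x_tw^*+\sqrt x\,G,\qquad W''=x_tw^*+\sqrt{x_t}\,G\ \text{ if }x_t\ge1,\qquad W''=0\ \text{ otherwise}.
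\]
Then $\EE\,d(x_t)=\EE\delta(W'')$. Recall that the total variation distance between two Gaussian laws is Lipschitz in their means and covariances, as long as the covariances are bounded from below. Conditioning on $\cN$, we see that the laws of $W'$ and $W''$ are at distance at most $C\,\EE|x_t/x-1|\le C\sqrt{\ell/x}\le Cj^{-1/2}$.

To compare $\widehat W_j$ with $W'$, let $\Pi=I-vw^*$ and apply the affine bijection
\[
w\mapsto\Bigl(\frac{wv-x}{\sqrt{jx}},\ \frac{w\Pi}{\sqrt x}\Bigr)
\]
from $\RR^q$ onto $\RR\times\{y:yv=0\}$. Since $H^i\Pi=K^i\Pi$ and $w^*\Pi=0$, the images of $\widehat W_j$ and $W'$ are
\[
\Bigl(\frac1{\sqrt j}\sum_{i=1}^jG_iv,\ \ \frac{(z-xz^*)\VV K^{j-1}\Pi}{\sqrt x}+\sum_{i=0}^{j-1}G_{j-i}K^i\Pi\Bigr)\qquad\text{and}\qquad\Bigl(\frac{\sigma\sqrt t\,\cN+Gv}{\sqrt j},\ G\Pi\Bigr).
\]
Their means differ by $O(y_j)$, where $y_j=\rho^jg(z)/\sqrt x$. Both covariances are within $O(j^{-1/2})$ of the covariance of $(\sigma\cN,G\Pi)$, which is non-degenerate on the image space. So the laws of $\widehat W_j$ and $W''$ are at distance at most $C(j^{-1/2}+y_j)$. (For bounded $j$ this is trivial.)

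If $wv\ge x/2$, then \eqref{eq:quad}, applied at size $wv$, gives $\delta(w)\le C(1+|w\Pi|^2/x)$. If $wv<x/2$, then $\delta(w)\le x$. For $\widehat W_j$ and $W''$ the second case has probability at most $Ce^{-cx/\ell}$. Hence $\|\delta(\widehat W_j)\|_2\le C(1+y_j^2)$ and $\|\delta(W'')\|_2\le C$. A maximal coupling and the Cauchy-Schwarz inequality give
\[
|\EE\delta(\widehat W_j)-\EE\,d(x_t)|\le C(1+y_j^2)\min\{1,j^{-1/2}+y_j\}^{1/2}\le C\bigl(j^{-1/4}+\sqrt{y_j}+y_j^2\bigr).
\]
We integrate over $t\in[j-1,j]$, sum over $j\le k$ and use \eqref{eq:couple2}:
\[
x-\EE_zX_k=\sum_{j=1}^k\EE_z\delta(W_j)=\int_0^k\EE\,d(x_t)\dd t+O\Bigl(\ell^{3/4}+\frac{g(z)^2}x\Bigr).
\]
Together with \eqref{eq:ito}, this proves \eqref{eq:drift}.
\end{proof}

\subsection{Expansion for test functions}\label{sec:test}
For upper bounds it is useful to allow a smaller drift than $d$. Let $f$ be a measurable function with $0\le f\le d$. Until the end of Section~\ref{sec:h}, $s$ denotes the function \eqref{eq:scale} with $f$ in place of $d$, and we assume that
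\begin{equation}\label{eq:growth}
s(y')\le C(y'/y)^r\,s(y),\qquad0<y\le y' .
\end{equation}
The function $s$ is convex and $s(y)\ge y$. Since $f$ is bounded, $s'(2y)\le Cs'(y)$, and therefore
\begin{equation}\label{eq:s}
s(y)\le ys'(y)\le Cs(y).
\end{equation}
We write $S_n=s(X_n)$ and $\beta=\sigma^2/2$. For $z\ne0$ we set
\[
\theta(z)=\frac{g(z)^2}{x^2}\le1,\qquad\cE(z)=\frac{\ell(x)^{3/4}}x+\theta(z).
\]
Here and in Section~\ref{sec:harmonic}, all such functions of the state are extended by $0$ at $z=0$. A \emph{test function} is a function $F$ on $\RR_+$, of class $C^3$ on $(0,\infty)$, with $F(0)=0$. For $y>0$ we set
\[
\|F\|_y=\sup_{y'\ge0}\frac{|F(y')|}{1+y'/y}+\max_{1\le i\le3}\ \sup_{y/2\le y'\le2y}y^i|F^{(i)}(y')| .
\]

\begin{prop}\label{prop:test}
Let $z\ne0$, $S=s(x)$ and $1\le k\le\ell(x)$, and let $F$ be a test function with $\|F\|_S<\infty$. If $f=d$, then
\begin{equation}\label{eq:dynkin}
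\EE_zF(S_k)=F(S)+k\beta x\,s'(x)^2F''(S)+O\bigl(\|F\|_S\,\cE(z)\bigr).
\end{equation}
For general $f$, \eqref{eq:dynkin} holds with $\le$ in place of $=$, provided that $F'(S)\ge0$. In all cases,
\begin{equation}\label{eq:angle}
\EE_z\bigl[(1+S_k/S)\,\theta(Z_k)\bigr]\le C\bigl(1/x+\rho^k\theta(z)\bigr).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:growth}, $S_k$ is integrable. So the claims are trivial on any finite set of states, and we may take $x$ large. Let $\Xi=|X_k-x|/x$ and $r'=\min\{r,3\}$. We claim that
\begin{multline}\label{eq:taylor}
F(S_k)-F(S)=F'(S)s'(x)\Bigl(X_k-x+\frac{J_f(X_k-x)}{\beta x}\Bigr)\\
+\frac12F''(S)s'(x)^2(X_k-x)^2+O\bigl(\|F\|_S(\Xi^{r'}+\Xi^r)\bigr).
\end{multline}
Suppose first that $\Xi$ is below a small constant. For almost every $y$ between $x$ and $X_k$,
\[
s''(y)=\frac{f(y)s'(y)}{\beta y}=\frac{f(y)s'(x)}{\beta x}\,(1+O(\Xi)).
\]
Hence
\[
S_k-S=s'(x)\Bigl(X_k-x+\frac{J_f(X_k-x)}{\beta x}\Bigr)+O(S\,\Xi^3)=s'(x)(X_k-x)+O(S\,\Xi^2),
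\]
and \eqref{eq:taylor} is Taylor's formula for $F$. For larger $\Xi$, every term of \eqref{eq:taylor} is $O(\|F\|_S\,\Xi^r)$, by \eqref{eq:growth}, \eqref{eq:s} and $0\le J_f(y)\le Cy^2$.

If $g(z)\le\ell\sqrt x$, then $\EE_z(\Xi^{r'}+\Xi^r)\le C(\ell/\sqrt x)^{r'}\le C/x$ by \eqref{eq:incr}. Both forms of \eqref{eq:dynkin} then follow from Proposition~\ref{prop:average}, because $J_f\le J_d$. If $g(z)>\ell\sqrt x$, then $\ell/x\le\theta(z)$. Moreover $\|\Xi\|_r^2\le C\theta(z)$ by \eqref{eq:incr}, and $|\EE_zX_k-x|\le Cx\theta(z)$ by \eqref{eq:crude}. So the expectation of \eqref{eq:taylor} and the second term on the right of \eqref{eq:dynkin} are both $O(\|F\|_S\,\theta(z))$.

For \eqref{eq:angle}, the event $\{c_0x\le X_k\le2x\}$ contributes at most $C\,\EE_zg(Z_k)^2/x^2$, which we bound by \eqref{eq:g}. Elsewhere we use $\theta\le1$. On $\{X_k>2x\}$ we have $X_k\le2M_k$. By \eqref{eq:growth}, \eqref{eq:moments} and \eqref{eq:low}, the remaining contribution is at most
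\[
2\,\PP_z(X_k<c_0x)+Cx^{-r}\,\EE_z|M_k|^r\le C\ell^rx^{-r/2}\le C/x.\qedhere
\]
\end{proof}

\section{Existence of the harmonic function and proof of Theorem~\ref{thm:KY}}\label{sec:harmonic}

\subsection{The harmonic function}\label{sec:h}
We keep the setting of Section~\ref{sec:test}: $d$ is bounded, $0\le f\le d$, and \eqref{eq:growth} holds. We obtain $h$ by summing the errors made by an approximately harmonic function, as Denisov and Wachtel do for random walks in cones \cite{DW15}; see also \cite{DKW}. Let
\[
\cR(z)=s(x)^{1-a/(4r)}+s(x)\theta(z).
\]
Then $\cR(z)\le Cs(x)$, and $\cR(z)=o(s(x))$ when $x\to\infty$ and $z/x\to z^*$.

\begin{prop}\label{prop:h}
\begin{enumerate}
\item For all $z$, all $0\le m<n$ and all $\eta>0$,
\begin{gather}
\PP_z(\tau>n)\le\PP_z(X_m>\eta n)+C\Bigl(\frac{\eta n}{n-m}\Bigr)^{1/r}\PP_z(\tau>m),\label{eq:restart}\\
\PP_z(\tau>n)\le C\,s(x)/s(n).\label{eq:upper}
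\end{gather}
\item If $f=d$, then $h(z)=\lim_n\EE_zS_n$ exists, and
\begin{equation}\label{eq:almost}
\sup_n|\EE_zS_n-s(x)|\le C\cR(z),\qquad\lim_{n\to\infty}\EE_z\cR(Z_n)=0 .
\end{equation}
The function $h$ is harmonic and is positive exactly on $\cZ$, and $\NN^p\setminus\cZ$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T_0=0$ and $T_{j+1}=T_j+\ell(X_{T_j})$, with $\ell(0)=1$. Then $Y_j=Z_{T_j}$ is a Markov chain.

\medskip\noindent\textit{Step 1. The errors are summable.}
Fix $\nu\in(0,1)$ and apply Proposition~\ref{prop:test} to $F(y)=y^\nu$. By \eqref{eq:s}, and since $\rho^\ell\le C/x$,
\[
\EE_zS_\ell^\nu\le s(x)^\nu\bigl(1-c\ell/x+C_1\cE(z)\bigr),\qquad\EE_z\bigl[S_\ell^\nu\,\theta(Z_\ell)\bigr]\le Cs(x)^\nu/x .
\]
So $\cV(z)=s(x)^\nu(1+C_1\theta(z))$ satisfies $\EE_z\cV(Y_1)\le\cV(z)-c\,s(x)^\nu\ell/x$ for large $x$. At the finitely many other non-zero states, this holds up to an additive constant. By Lemma~\ref{lem:transient}, the mean number of visits to these states is bounded uniformly in the initial state. Summing along the chain, we get
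\begin{equation}\label{eq:green}
\sum_{j\ge0}\EE_z\Bigl[S_{T_j}^\nu\,\frac{\ell(X_{T_j})}{X_{T_j}};\,Y_j\ne0\Bigr]\le C_\nu\,s(x)^\nu .
\end{equation}
For $\nu=1-a/(4r)$, \eqref{eq:growth} gives $s(x)\ell^{3/4}\le Cs(x)^\nu\ell$. Moreover $\EE_z[S_\ell\,\theta(Z_\ell)]\le Cs(x)/x$ by \eqref{eq:angle}, which controls the terms $S_{T_j}\theta(Y_j)$ for $j\ge1$. Hence
\begin{equation}\label{eq:errors}
\sum_{j\ge0}\EE_z\bigl[S_{T_j}\cE(Y_j)\bigr]\le C\cR(z).
\end{equation}
Let $k_j=T_{j+1}\wedge n-T_j\wedge n$, which is a function of $Y_0,\dots,Y_j$. With $\varphi_k(z)=\EE_zS_k-s(x)$,
\begin{equation}\label{eq:telescope}
\EE_zS_n-s(x)=\sum_{j\ge0}\EE_z\,\varphi_{k_j}(Y_j).
\end{equation}
By Proposition~\ref{prop:test} with $F(y)=y$, we have $\varphi_k(z)\le Cs(x)\cE(z)$ for $k\le\ell(x)$. Therefore $\EE_zS_n\le Cs(x)$.

\medskip\noindent\textit{Step 2. Proof of (1).}
Take $\nu=1/r$ in \eqref{eq:green}. By \eqref{eq:growth}, $s(y)^\nu/y\ge c\,s(n)^\nu/n$ for $0<y\le n$. Since $\tau\le\sum_j\ell(X_{T_j})\mathbf 1_{Y_j\ne0}$, we get
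\[
\EE_z\bigl[\tau;\ \sup\nolimits_kX_k\le n\bigr]\le Cn\,\bigl(s(x)/s(n)\bigr)^{1/r}.
\]
As $X$ is a supermartingale, $\PP_z(\sup_kX_k>n)\le x/n$. By convexity, $s(x)/s(n)\le x/n$ for $x\le n$. Hence $\PP_z(\tau>n)\le C(x/n)^{1/r}$ for all $z$ and $n$. The Markov property at time $m$ gives \eqref{eq:restart}.

Now take $n=2m$ in \eqref{eq:restart}. By Markov's inequality and \eqref{eq:growth}, the first term is at most $C_\eta s(x)/s(2m)$. Since $s(2m)\le Cs(m)$, we can fix $\eta$ so small that
\[
s(2m)\PP_z(\tau>2m)\le Cs(x)+\tfrac12s(m)\PP_z(\tau>m).
\]
This proves \eqref{eq:upper} when $n$ is a power of $2$, and then for all $n$ by monotonicity.

\medskip\noindent\textit{Step 3. Proof of (2).}
When $f=d$ we have $|\varphi_k(z)|\le Cs(x)\cE(z)$ for $k\le\ell(x)$. As $n\to\infty$, each $k_j$ is eventually equal to $\ell(X_{T_j})$. By \eqref{eq:errors} and dominated convergence, \eqref{eq:telescope} has a limit and is $O(\cR(z))$. Next, by \eqref{eq:angle}, \eqref{eq:errors} and dominated convergence,
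\[
\EE_z[S_n\theta(Z_n)]\le C\sum_{j\ge0}\EE_z\bigl[S_{T_j}\cE(Y_j);\ T_j<n\le T_{j+1}\bigr]\longrightarrow0 .
\]
Also $\EE_zS_n^\nu\le(\EE_zS_n)^\nu\,\PP_z(\tau>n)^{1-\nu}\to0$ for $\nu\in(0,1)$. This proves \eqref{eq:almost}.

The Markov property and the bound $\EE_zS_n\le Cs(x)$ give $\EE_zh(Z_1)=h(z)$. The function $h$ is non-decreasing, and by \eqref{eq:almost} it is positive at $z'=\lfloor Rz^*\rfloor$ for some large $R$. By primitivity and superadditivity, $\PP_z(Z_{n_0}\ge z')>0$ when $|z|$ is large. So $h(z)>0$ for all large $|z|$, and hence on $\cZ$. Outside $\cZ$ the sequence $S_n$ is bounded and tends to $0$, so $h=0$.
\end{proof}

We also need to sum \eqref{eq:dynkin} for test functions that depend on time.

\begin{lem}\label{lem:sum}
Let $f=d$, and let $F_0,\dots,F_n$ be test functions with $\|F_m\|_y\le C_Fy$ for all $y>0$. Let $\omega$ be a non-increasing function on $\RR_+$ such that
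\[
\bigl|F_{m+k}(s(x))-F_m(s(x))+k\beta x\,s'(x)^2F_{m+k}''(s(x))\bigr|\le\frac kn\,s(x)\,\omega(x)
\]
for all $z\ne0$, $1\le k\le\ell(x)$ and $0\le m\le n-k$. Then, for all $z$ and all $R\ge0$,
\[
|\EE_zF_n(S_n)-F_0(s(x))|\le C\,C_F\cR(z)+C\omega(R)s(x)+C_R\,\omega(0)/n .
\]
\end{lem}

\begin{proof}
We decompose along blocks as in \eqref{eq:telescope}, and apply \eqref{eq:dynkin} to $F_{T_j+k_j}$ on the $j$-th block. By \eqref{eq:errors}, the left-hand side is at most
\[
C\,C_F\cR(z)+\frac1n\sum_{j\ge0}\EE_z\bigl[k_jS_{T_j}\,\omega(X_{T_j})\bigr].
\]
By Lemma~\ref{lem:transient}, the blocks with $X_{T_j}\le R$ contribute at most $C_R\,\omega(0)/n$. For the others, write $\sum_jk_jS_{T_j}=\sum_{m<n}S_{T_{j(m)}}$, where $j(m)=\min\{j:T_{j+1}>m\}$. This is a bounded stopping time of $(Y_j)$. So $\EE_zS_{T_{j(m)}}\le s(x)+C\cR(z)\le Cs(x)$ by \eqref{eq:dynkin} and \eqref{eq:errors}, and the result follows.
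\end{proof}

\subsection{Proof of Theorem~\ref{thm:KY}}\label{sec:proofKY}
By Lemma~\ref{lem:sub}, $d$ is bounded. We take $f=d$. Integration by parts in \eqref{eq:cesaro} gives $\int_x^{tx}d(y)y^{-1}\dd y\to b\log t$ for $t>0$. So $s'$ is regularly varying with index $\kappa-1$. By Karamata's theorem, $s$ is regularly varying with index $\kappa$ and $xs'(x)/s(x)\to\kappa$. Since $r>\kappa$, Potter's bounds give \eqref{eq:growth}. (These facts and the ones used below are in \cite[Chapter~1]{BGT87}.) The claims on $h$ and $\cZ$ now follow from Proposition~\ref{prop:h}.

\medskip\noindent\textit{Step 1. A uniform estimate of the Laplace transform.}
Fix $\lambda>0$, on which the constants of this step may depend. For $t\in[0,1]$ and $y\ge0$, let
\[
\Phi(t,y)=\bigl(1+\lambda\beta(1-t)\bigr)^{-\kappa-1}\exp\Bigl(-\frac{\lambda y}{1+\lambda\beta(1-t)}\Bigr).
\]
Direct differentiation gives
\begin{equation}\label{eq:pde}
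\partial_t\Phi+\beta(\kappa+1)\partial_y\Phi+\beta y\,\partial^2_y\Phi=0 .
\end{equation}
We claim that there is a sequence $\varepsilon_n\to0$ such that, for all $z$,
\begin{equation}\label{eq:laplace}
\bigl|\EE_z\bigl[S_ne^{-\lambda X_n/n}\bigr]-s(x)\Phi(0,x/n)\bigr|\le C\cR(z)+\varepsilon_ns(x).
\end{equation}

The inverse of $s$ need not be $C^3$, so we smooth it. By the smooth variation theorem \cite[Theorem~1.8.2]{BGT87}, there is a smooth positive function $\chi$ on $(0,\infty)$, which we take constant near $0$, such that $\chi(s(x))\sim x$ and
\[
\alpha_i(S):=\frac{S^i\chi^{(i)}(S)}{\chi(S)}\xrightarrow[S\to\infty]{}\frac1\kappa\Bigl(\frac1\kappa-1\Bigr)\cdots\Bigl(\frac1\kappa-i+1\Bigr),\qquad i\ge1 .
\]
Let $F_m(S)=S\,\Phi(m/n,\chi(S)/n)$. The functions $\alpha_i$ and $y^i\partial_y^i\Phi$ are bounded, so $\|F_m\|_S\le CS$. With $S=s(x)$ and $y=\chi(S)/n$,
\[
\beta x\,s'(x)^2F_m''(S)=\frac{\beta S}n\Bigl(\frac{xs'(x)}S\Bigr)^2\frac{\chi(S)}x\Bigl((2\alpha_1+\alpha_2)\,\partial_y\Phi+\alpha_1^2\,y\,\partial_y^2\Phi\Bigr)(m/n,y).
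\]
As $x\to\infty$ we have $2\alpha_1+\alpha_2\to(\kappa+1)/\kappa^2$ and $\alpha_1^2\to1/\kappa^2$. The functions $\partial_y\Phi$ and $y\,\partial_y^2\Phi$ are bounded. By \eqref{eq:pde}, there is a bounded function $\omega_0$, decreasing to $0$ and independent of $m$ and $n$, such that at every non-zero state
\[
\Bigl|\beta x\,s'(x)^2F_m''(S)+\frac Sn\,\partial_t\Phi(m/n,y)\Bigr|\le\frac Sn\,\omega_0(x).
\]
Moreover $|\partial_t^2\Phi(t,y)|\le Ce^{-cy}$ and $\ell(x)e^{-cx/n}\le Cn^a$. So, for $k\le\ell(x)$,
\[
F_{m+k}(S)-F_m(S)=\frac{kS}n\Bigl(\partial_t\Phi\bigl((m+k)/n,y\bigr)+O(n^{a-1})\Bigr).
\]
Thus Lemma~\ref{lem:sum} applies with $\omega=\omega_0+Cn^{a-1}$, and we let $R$ tend to infinity slowly enough with $n$. Finally, $\Phi(t,\chi(s(x))/n)-\Phi(t,x/n)\to0$ as $n\to\infty$, uniformly over non-zero states, because $\chi(s(x))\sim x$. This proves \eqref{eq:laplace}.

\medskip\noindent\textit{Step 2. Proof of \eqref{eq:kolmogorov} and \eqref{eq:yaglom}.}
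Fix $z\in\cZ$ and $m\ge1$, and apply \eqref{eq:laplace} at the state $Z_m$. Since $\sup_{y\ge0}|e^{-\lambda y/n}-e^{-\lambda y/(n+m)}|\to0$, we get
\[
\limsup_{n\to\infty}\bigl|\EE_z\bigl[S_ne^{-\lambda X_n/n}\bigr]-\Phi(0,0)\,\EE_zS_m\bigr|\le C\,\EE_z\cR(Z_m).
\]
Let $m\to\infty$ and use \eqref{eq:almost}. We obtain $\EE_z[S_ne^{-\lambda X_n/n}]\to h(z)(1+\lambda\beta)^{-\kappa-1}$ for all $\lambda\ge0$. So the measures $\EE_z[S_n;X_n/n\in\mathrm dy]$ converge weakly to $h(z)$ times the Gamma law with shape $\kappa+1$ and scale $\beta$.

For $\eta>0$, we have $s(n)/s(ny)\to y^{-\kappa}$ uniformly in $y\ge\eta$. Hence
\begin{equation}\label{eq:tail}
s(n)\,\PP_z(X_n>\eta n)\longrightarrow c(z)\,e^{-\eta/\beta},\qquad\text{where }c(z)=\frac{h(z)}{\Gamma(\kappa+1)\beta^\kappa}.
\end{equation}
Letting $\eta\to0$ gives $\liminf_ns(n)\PP_z(\tau>n)\ge c(z)$. The corresponding upper limit $\bar c$ is finite by \eqref{eq:upper}. Take $m=\lfloor(1-\varepsilon)n\rfloor$ in \eqref{eq:restart} and use \eqref{eq:tail}:
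\[
\bar c\le(1-\varepsilon)^{-\kappa}\bigl(c(z)+C(\eta/\varepsilon)^{1/r}\,\bar c\bigr).
\]
Letting $\eta\to0$ and then $\varepsilon\to0$ gives $\bar c\le c(z)$. This proves \eqref{eq:kolmogorov}. By \eqref{eq:tail}, $X_n/n\Rightarrow\beta\mathbf e$ conditionally on survival. Finally, by \eqref{eq:almost},
\[
s(n)\,\EE_z[\theta(Z_n);X_n>\eta n]\le C_\eta\,\EE_z[S_n\theta(Z_n)]\longrightarrow0 .
\]
So $Z_n/X_n\to z^*$ in conditional probability, and \eqref{eq:yaglom} follows.

\medskip\noindent\textit{Step 3. Proof of \eqref{eq:time}.}
Let $n\to\infty$ and let $z$ vary so that $z/n\to yz^*$, with $y>0$. Then $\cR(z)=o(s(n))$. By \eqref{eq:laplace} and \eqref{eq:almost}, the measures $\EE_z[S_n;X_n/n\in\cdot\,]/s(n)$ converge weakly to the measure with Laplace transform $y^\kappa\Phi(0,y)$. This is $y^\kappa$ times a mixture of Gamma laws with scale $\beta$ and shape $\kappa+1+j$, where $j$ is Poisson with mean $y/\beta$. As in Step~2, $\PP_z(X_n>\eta n)$ converges. As $\eta\downarrow0$, its limit increases to
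\[
e^{-y/\beta}\sum_{j\ge0}\frac{(y/\beta)^{\kappa+j}}{\Gamma(\kappa+1+j)}=\PP(\mathbf g_\kappa\le y/\beta).
\]
This number is thus a lower bound for $\liminf\PP_z(\tau>n)$. By \eqref{eq:restart} with $m=\lfloor(1-\varepsilon)n\rfloor$, the upper limit is at most $\PP(\mathbf g_\kappa\le y/(\beta(1-\varepsilon)))+C(\eta/\varepsilon)^{1/r}$. Hence $\PP_z(\tau>n)\to\PP(\mathbf g_\kappa\le y/\beta)$. This is \eqref{eq:time} for multiples of $z^*$.

For a general $z\in\RR_+^p\setminus\{0\}$ and $\varepsilon\in(0,1)$, \eqref{eq:LLN} provides $k$ such that
\begin{equation}\label{eq:sandwich}
\PP_{\lfloor Nz\rfloor}\bigl((1-\varepsilon)\cP(z)Nz^*\le Z_k\le(1+\varepsilon)\cP(z)Nz^*\bigr)\xrightarrow[N\to\infty]{}1 .
\end{equation}
We conclude by monotonicity in the initial state.\qed

\section{Proofs of Theorems~\ref{thm:converse} and~\ref{thm:rigid}}\label{sec:converse}

\subsection{Proof of Theorem~\ref{thm:converse}}\label{sec:proofconverse}
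Theorem~\ref{thm:KY} shows that (2) implies (1). Assume (1), write $p_n=\PP_z(\tau>n)$, and let $-\kappa$ now denote the index of $(p_n)$. The scale function of a bounded mean deficit satisfies \eqref{eq:growth} for large $r$. As all moments are finite, Proposition~\ref{prop:h} applies whenever the mean deficit is bounded.

\medskip\noindent\textit{Step 1. The mean deficit is bounded.}
Let $c_*=\min_iu_iz_i^*$. Let $t\ge2$ be an integer and $z_n=\lfloor(tn/8)z^*\rfloor$. Every state $z'$ with $z'u\le c_*tn/8$ satisfies $z'\le z_n$. By the Markov property and monotonicity,
\[
\PP_z(X_{tn}>tn)\le\PP_z(X_n>c_*tn/8)+p_n\,\PP_{z_n}(X_{(t-1)n}>tn).
\]
Dividing by $p_n$ and using (1), we get
\[
\liminf_{n\to\infty}\PP_{z_n}(X_{(t-1)n}>tn)\ge t^{-\kappa}e^{-1/\mu}-e^{-c_*t/(8\mu)}=:c_2 .
\]
We fix $t$ so large that $c_2>0$.

Let $s_L$ be the scale function of the mating function $\xi^L$ of Lemma~\ref{lem:trunc}. The associated process dominates ours. Applying Markov's inequality and \eqref{eq:almost} to it, we get
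\[
\PP_{z_n}(X_{(t-1)n}>tn)\le(1+o(1))\,\frac{s_L(tn/8)}{s_L(tn)} .
\]
Since $s_L(y+O(1))\sim s_L(y)$, it follows that $\limsup_{y\to\infty}s_L(8y)/s_L(y)\le1/c_2$. On the other hand, by convexity,
\[
\frac{s_L(8y)}{s_L(y)}\ge\frac{s_L'(7y)}{s_L'(y)}\ge\exp\Bigl(\frac1{7\beta y}\int_y^{7y}d^L(y')\dd y'\Bigr).
\]
By Lemma~\ref{lem:sub}(1), $\limsup_{y\to\infty}\Delta^L(y)$ is bounded by a constant that does not depend on $L$. Since $\Delta^L\ge\min\{\Delta,L\min_iu_i\}$, taking $L$ large shows that $\Delta$ is bounded. So $d$ is bounded.

\medskip\noindent\textit{Step 2. Uniform integrability.}
We can now use Section~\ref{sec:h} with $f=d$. Let $\varphi:\RR_+\to[0,1]$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For $\Lambda\ge1$, let $F(y)=y\,\varphi(y/s(\Lambda n))$. Then $\|F\|_y\le Cy$. By \eqref{eq:growth}, $F''(s(y))=0$ unless $y\ge c\Lambda n$. Hence $y\,s'(y)^2|F''(s(y))|\le Cs(y)/(\Lambda n)$, and Lemma~\ref{lem:sum} applies with all $F_m$ equal to $F$ and $\omega=C/\Lambda$. Using it at the state $Z_m$, we get
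\[
\EE_z[S_{n+m};X_{n+m}>\Lambda n]\le\EE_zF(S_m)+C\,\EE_z\cR(Z_m)+\frac C\Lambda\,\EE_zS_m+\frac Cn .
\]
The first term tends to $0$ as $n\to\infty$. Letting then $m\to\infty$, we obtain
\begin{equation}\label{eq:UI}
\limsup_{n\to\infty}\EE_z[S_n;X_n>\Lambda n]\le Ch(z)/\Lambda .
\end{equation}

\medskip\noindent\textit{Step 3. A Tauberian argument.}
By \eqref{eq:upper}, $p_ns(n)$ is bounded. The convex functions $y\mapsto s(ny)/s(n)$ are non-decreasing and bounded by $C(1+y)^r$, so they are equicontinuous on $[0,\Lambda]$. The conditional limit law in (1) therefore gives
\[
\EE_z[S_n;X_n\le\Lambda n]=p_n\,\EE[s(n\mu\mathbf e);\,\mu\mathbf e\le\Lambda]+o(1).
\]
Moreover $\sup_np_n\EE[s(n\mu\mathbf e);\mu\mathbf e>\Lambda]\to0$ as $\Lambda\to\infty$. With \eqref{eq:UI}, we deduce that
\[
p_n\,\EE\,s(n\mu\mathbf e)\longrightarrow h(z)\in(0,\infty).
\]
So the monotone function $t\mapsto\EE\,s(t\mathbf e)=\int_0^\infty e^{-y/t}\dd s(y)$ is regularly varying with index $\kappa$. By Karamata's Tauberian theorem, so is $s$, and $\kappa\ge1$ because $s(y)\ge y$. By the monotone density theorem, $s'$ is regularly varying with index $\kappa-1$ (see \cite[Theorems~1.7.1 and~1.7.2]{BGT87}). With $b=\beta(\kappa-1)$, this means that
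\[
\int_1^t\frac{d(Ry)}y\dd y\xrightarrow[R\to\infty]{}b\log t\qquad\text{for all }t>0 .
\]
Thus the measures $d(Ry)\dd y$ converge vaguely to $b\dd y$ on $(0,\infty)$. Since $d$ is bounded, $\int_0^1d(Ry)\dd y\to b$, which is \eqref{eq:cesaro}.\qed

\begin{rem}
Step~2 uses only that $d$ is bounded and that all moments are finite. For large $\Lambda$ and $n$ it gives $h(z)/2\le\EE_z[S_n;X_n\le\Lambda n]\le s(\Lambda n)p_n$. With \eqref{eq:upper}, this shows that $\PP_z(Z_n\ne0)$ is of exact order $1/s(n)$ on $\cZ$ under these two conditions, even when \eqref{eq:cesaro} fails.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:rigid}}\label{sec:proofrigid}
If $\xi$ is eventually linear, then $\delta$ vanishes far enough in a cone around $w^*$, and $d(y)=O(e^{-cy})$. So $b=0$, $\kappa=1$ and $s(n)\sim cn$. The claims follow from Theorem~\ref{thm:KY}.

Otherwise $\liminf\Delta>0$ by Lemma~\ref{lem:sub}(3). By Lemmas~\ref{lem:sub}(1) and~\ref{lem:trunc},
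\begin{equation}\label{eq:dL}
\liminf_{y\to\infty}d^L(y)\ge c\,\min\Bigl\{\liminf_{y\to\infty}\Delta(y),\ L\Bigr\},
\end{equation}
where $c$ does not depend on $L$. Take $L=1$. We can choose $\alpha\in(1,r]$ and $R\ge1$ such that $f=\beta(\alpha-1)\mathbf 1_{[R,\infty)}$ satisfies $f\le d^L$. The scale function of $f$ lies between two multiples of $y^\alpha$ on $[1,\infty)$, so it satisfies \eqref{eq:growth}. By \eqref{eq:upper}, the process with mating function $\xi^L$ satisfies \eqref{eq:poly}. It dominates our process, so \eqref{eq:poly} holds for the latter too. Summing over $n\ge|z|$ gives $\EE_z\tau\le C|z|$.\qed

\section{The tangent process and proof of Theorem~\ref{thm:corner}}\label{sec:corner}

\subsection{The speed of the tangent process}
The map $\Psi$ is non-decreasing, Lipschitz, concave and positively homogeneous, and the limit that defines it is locally uniform. It is superadditive and $\Psi(\pm w^*)=\pm z^*$, so
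\[
\Psi(y+tw^*)=\Psi(y)+tz^*,\qquad y\in\RR^q,\ t\in\RR .
\]
We have $\Psi(y)\le yA$, and by concavity $\psi\le\Psi$ on $\RR_+^q$. The function $\delta_\Psi(y)=(yA-\Psi(y))u$ is non-negative, Lipschitz, positively homogeneous and invariant under translation along $w^*$. It is not identically zero, because $\psi$ is not differentiable at $w^*$.

Let $\mathfrak N(y)=\Psi(y\VV)$ for $y\in\RR^p$. By primitivity and superadditivity, $\MM^{n_0}(y)\ge c\,(yu)z^*$ for $y\ge0$. Hence, for all $y\in\RR^p$,
\[
\mathfrak N^{n_0}(y)\ge\lo y\,z^*+\MM^{n_0}(y-\lo y\,z^*)\ge\bigl(\lo y+cg(y)\bigr)z^*,\qquad\mathfrak N^{n_0}(y)u\le yu .
\]
So $g(\mathfrak N^{n_0}(y))\le(1-c)g(y)$. Since $|U_{k+n_0}-\mathfrak N^{n_0}(U_k)|\le C\sum_{i\le n_0}|G_{k+i}|$, we get $\sup_k\EE g(U_k)<\infty$.

As $U_k\ge\lo{U_k}\,z^*$, monotonicity shows that the sequence $\EE\lo{U_k}$ is superadditive. It is also non-positive, since $\lo{U_k}\le U_ku$ and $\EE(U_ku)\le0$. By Fekete's lemma and the bound on $\EE g(U_k)$, there is a finite $\gamma$ such that
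\begin{equation}\label{eq:gamma}
\lim_{k\to\infty}\frac{\EE\lo{U_k}}k=\lim_{k\to\infty}\frac{\EE(U_ku)}k=\lim_{k\to\infty}\frac{\EE\up{U_k}}k=-\gamma .
\end{equation}
Moreover,
\[
\EE(U_ku)-\EE(U_{k+1}u)=\EE\,\delta_\Psi\bigl((U_k-\lo{U_k}\,z^*)\VV+G_{k+1}\bigr).
\]
With probability at least $1/2$, the vector $U_k-\lo{U_k}\,z^*$ lies in a compact set that does not depend on $k$. The independent vector $G_{k+1}$ has a positive density. So the right-hand side is bounded away from $0$, and $\gamma>0$.

\subsection{Comparison with the tangent process}
Fix $k\ge1$, and start the process from $\lfloor yz^*\rfloor$, with $y$ large. Let $U^y$ be given by \eqref{eq:tangent} with $\zeta_j/\sqrt y$ in place of $G_j$. Since $\xi\le\Psi$, induction gives
\begin{equation}\label{eq:dom}
Z_k\le yz^*+\sqrt y\,U_k^y,\qquad\text{and hence}\qquad\sqrt{\up{Z_k}}\le\sqrt y+\tfrac12\up{U_k^y}.
\end{equation}
By \eqref{eq:LLN}, $Z_j/y\to z^*$ in probability as $y\to\infty$. The central limit theorem, applied conditionally at each step, gives $(\zeta_j/\sqrt y)_{j\le k}\Rightarrow(G_j)_{j\le k}$. So $U_k^y\Rightarrow U_k$. Also
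\begin{equation}\label{eq:Uy}
|U_k^y|\le C_k\sum_{j\le k}|\zeta_j|/\sqrt y ,
\end{equation}
which is bounded in $L^r$ by \eqref{eq:moments}. Let $\varepsilon\in(0,\gamma/2)$. By \eqref{eq:gamma}, we can choose first $k$ and then $R$ so large that
\begin{equation}\label{eq:upperdrift}
\EE\up{U_k^y}\le-(\gamma-\varepsilon)k\qquad\text{for all }y\ge R .
\end{equation}

\subsection{Proof of the first assertion}
For $w\in\NN^q$ we have $\delta(w)\ge\delta_\Psi(w-yw^*)$, so $\Delta(y)\ge c\sqrt y-C$. Taking $L$ large in \eqref{eq:dL}, we can run the argument of Section~\ref{sec:proofrigid} with $\alpha=r$.

Assume now that the $|V_i|$ have an exponential moment. For small $t>0$, the conditional expectation of $e^{t|\zeta_{j+1}|}$ given the past is at most $2^qe^{Ct^2X_j}$. Since $X_j\le y+C\sum_{i\le j}|\zeta_i|$,
\[
\EE\exp\Bigl(t\sum_{i\le j+1}|\zeta_i|\Bigr)\le2^qe^{Ct^2y}\,\EE\exp\Bigl(2t\sum_{i\le j}|\zeta_i|\Bigr).
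\]
We iterate this $k$ times, starting from $t=1/\sqrt y$. By \eqref{eq:Uy}, $|U_k^y|$ has an exponential moment that is bounded for $y\ge R$, after increasing $R$ if necessary. With \eqref{eq:upperdrift}, this gives $\eta,c>0$ such that $\EE\exp(\eta\up{U_k^y}/2)\le e^{-c}$ for $y\ge R$.

Let $\cV(z)=\exp(\eta\sqrt{\up z})$ for $z\ne0$, and $\cV(0)=0$. Since $z\le\lfloor\up z\,z^*\rfloor$, \eqref{eq:dom} gives $\EE_z\cV(Z_k)\le e^{-c}\cV(z)$ when $\up z\ge R$. For the other non-zero states, $\EE_z\cV(Z_k)\le C$ by monotonicity. Iterating,
\[
\EE_z\cV(Z_{mk})\le e^{-cm}\cV(z)+C\sum_{j<m}e^{-c(m-1-j)}\,\PP_z(\tau>jk).
\]
The last term is bounded uniformly in $z$ and $m$, and for each $z$ it tends to $0$ as $m\to\infty$. Since $\cV(z)\to\infty$ as $|z|\to\infty$, there is $m$ such that $\EE_z\cV(Z_{mk})\le\cV(z)/2$ for all $z$. Hence $\PP_z(\tau>jmk)\le2^{-j}\cV(z)$, which is the announced bound.

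\subsection{Proof of the second assertion}
Start again from $\lfloor yz^*\rfloor$. If $(W_j-yw^*)/\sqrt y$ is tight, the hypothesis on $\psi-\xi$ gives
\[
\frac{Z_j-yz^*}{\sqrt y}-\Psi\Bigl(\frac{W_j-yw^*}{\sqrt y}\Bigr)\longrightarrow0\quad\text{in probability}.
\]
By induction, $(Z_k-yz^*)/\sqrt y\Rightarrow U_k$. The hypothesis also gives $\xi(\lfloor tw^*\rfloor)\ge(t-C(1+\sqrt t))z^*$ for $t\ge0$. As in \eqref{eq:path},
\[
\lo{Z_{j+1}}\ge\lo{Z_j}-C\bigl(1+|\zeta_{j+1}|+\sqrt{X_j}\bigr).
\]
With \eqref{eq:dom} and \eqref{eq:moments}, this shows that $(\lo{Z_k}-y)/\sqrt y$ is bounded in $L^r$. So $\sqrt{\lo{Z_k}}-\sqrt y$ is bounded in $L^r$ and converges in law to $\lo{U_k}/2$. By \eqref{eq:gamma}, we can choose $k$ and $R$ so that, in addition to \eqref{eq:upperdrift},
\begin{equation}\label{eq:lowerdrift}
\EE\sqrt{\lo{Z_k}}-\sqrt y\ge-(\gamma+\varepsilon)k/2\qquad\text{for all }y\ge R .
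\end{equation}

We define two real Markov chains started from $y_0^-=y_0^+=y$. Given $y_j^\pm$, run the process for $k$ generations from $\lfloor y_j^\pm z^*\rfloor$. Let $y_{j+1}^-$ be the resulting value of $\lo{Z_k}$, and $y_{j+1}^+$ the resulting value of $\up{Z_k}$. By monotonicity, they can be coupled with the process started from $\lfloor yz^*\rfloor$ so that
\[
\lfloor y_j^-z^*\rfloor\le Z_{jk}\le\lfloor y_j^+z^*\rfloor,\qquad j\ge0 .
\]

While $y_j^+\ge R$, the increments of $(y_j^+)^{1/2}$ are bounded above by variables with conditional mean at most $-(\gamma-\varepsilon)k/2$ and bounded conditional variance, by \eqref{eq:dom} and \eqref{eq:upperdrift}. By Chebyshev's inequality, with probability tending to $1$ as $y\to\infty$, the chain $y^+$ falls below $R$ within $2\sqrt y/((\gamma-2\varepsilon)k)$ steps. The process is then in a fixed finite set, from which the time to extinction is tight.

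While $y_j^-\ge R$, the increments of $(y_j^-)^{1/2}$ have bounded conditional variance and conditional mean at least $-(\gamma+\varepsilon)k/2$, by \eqref{eq:lowerdrift}. By Doob's inequality, with probability tending to $1$, the chain $y^-$ stays above $R$ during $2\sqrt y/((\gamma+2\varepsilon)k)$ steps. We may assume that $\lfloor Rz^*\rfloor\ne0$, so the process is alive during that time.

As $\varepsilon$ is arbitrary, $\tau/\sqrt y\to2/\gamma$ in probability under $\PP_{\lfloor yz^*\rfloor}$. For a general initial profile we conclude by \eqref{eq:sandwich} and monotonicity. This completes the proof of Theorem~\ref{thm:corner}.\qed

\appendix

\section{Transitivity under aperiodicity}

\begin{lem}\label{lem:transient}
Every non-zero state is transient, and $\tau<\infty$ almost surely. In particular, the mean number of visits to a finite set of non-zero states is bounded uniformly in the initial state.
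\end{lem}

\begin{proof}
Suppose that $z\ne0$ is recurrent. Under $\PP_z$ every accessible state is visited infinitely often, and the supermartingale $X$ converges. So $X_n=zu$ for all $n$, almost surely.

Let $N=pk_0$. By superadditivity, $X_n\ge Nzu$ almost surely under $\PP_{Nz}$. Equality holds because $X$ is a supermartingale. By \eqref{eq:X}, $\delta(W_n)=0$ and $\zeta_nv=0$ almost surely for all $n$. But by primitivity and superadditivity, $Z_{n_0}>0$ with positive probability under $\PP_{Nz}$. On this event the conditional variance of $\zeta_{n_0+1}v$ is at least $\sigma^2>0$, a contradiction.

Since $X$ converges, the process visits finitely many states. So it is absorbed at $0$.
\end{proof}

\section{A local limit theorem}

The following estimate is a variant of the classical local limit theorem for lattice sums.

\begin{lem}\label{lem:LLT}
Let $0<\varepsilon_0<\min\{1/4,r/2-1\}$ and $C_0>0$. Let $y\ge1$, $z\in\NN^p$ and $m\in\RR^q$ satisfy $|z-yz^*|\le C_0y^{5/8}$ and $|z\VV-m|\le C_0y^{1/4}$. Then the law of $W_1$ under $\PP_z$ and the law of $\lfloor m+\sqrt y\,G_1\rfloor$ differ by $O(y^{-\varepsilon_0})$ in total variation, uniformly in $z$ and $m$.
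\end{lem}

\begin{proof}
We may take $y$ large. Fix $\varepsilon_1$ strictly between $\varepsilon_0$ and $\min\{1/4,r/2-1\}$. Let $\phi_i$ be the characteristic function of $V_i-\EE V_i$, so that $\phi=\prod_i\phi_i^{z_i}$ is that of $\zeta_1$. By aperiodicity, $\prod_i|\phi_i(t)|<1$ on $[-\pi,\pi]^q\setminus\{0\}$. As $\Sigma$ is positive definite, this product is at most $e^{-c|t|^2}$ on $[-\pi,\pi]^q$. Since $z_i\ge cy$ for all $i$, we get $|\phi(t)|\le e^{-cy|t|^2}$ on this cube.

For $|t|\le y^{-1/2}\log y$, Taylor's formula gives
\[
\log\phi(t)=-\frac y2\,t\Sigma t^{\mathsf T}+O\bigl(y^{5/8}|t|^2+y|t|^{\min\{r,3\}}\bigr)=-\frac y2\,t\Sigma t^{\mathsf T}+O(y^{-\varepsilon_1}).
\]
Let $\mathsf n_y$ be the density of $\sqrt y\,G_1$. By Fourier inversion, uniformly in $w\in\ZZ^q$,
\[
\PP_z(W_1=w)=\mathsf n_y(w-z\VV)+O(y^{-q/2-\varepsilon_1}).
\]
Since $|\nabla\mathsf n_y|\le Cy^{-(q+1)/2}$, the same expansion holds for $\PP(\lfloor m+\sqrt y\,G_1\rfloor=w)$.

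The total variation distance is the sum over $w$ of the positive part of the second probability minus the first. The $O(y^{q/2}\log^qy)$ points with $|w-m|\le\sqrt y\log y$ contribute $O(y^{-\varepsilon_0})$. The other points have total mass $O(1/y)$ under the second law.
\end{proof}

\end{document}
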